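\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathcal E}
\newcommand{\Eab}{\mathcal E_{\mathrm{ab}}}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Cl}{\mathcal Cl}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Chow}{\mathrm{Chow}^{\circ}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\limKS}{\mathrm{KS^{lim}}}
\newcommand{\bV}{\mathbf V}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bF}{\mathbf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\sI}{\mathsf I}
\newcommand{\sJ}{\mathsf J}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
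\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ex}{Ex}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{The limit Kuga--Satake correspondence is motivic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The limit Kuga--Satake functor of Schreieder and Soldatenkov extends to all orthogonal mixed Hodge structures of K3 type. For algebraic degenerations of hyperk\"ahler manifolds with infinite monodromy, of arbitrary deformation type, we prove that the limit Kuga--Satake embedding is induced by a morphism of Voevodsky motives. It follows that the Kuga--Satake class comes from the motivic cohomology of the central fibre.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V,q)$ be a polarized rational Hodge structure of K3 type. Kuga and Satake \cite{KS} showed that the Clifford algebra $H=\Cl(V,q)$ is the first cohomology of an abelian variety $A$, in such a way that left multiplication
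$$\ks\colon V(1)\hookrightarrow \End(H)$$
is a morphism of Hodge structures. When $V\subset H^2(X,\Q)$, the Hodge conjecture predicts that $\ks$ comes from a cycle on $X\times A\times A$. This is known for abelian surfaces \cite{Mo}, and for varieties of generalized Kummer type by work of O'Grady, Markman and Voisin \cite{Voi}. A proof for all projective K3 surfaces appears in the recent preprint \cite{O1}. For hyperk\"ahler manifolds of arbitrary deformation type with $b_2>3$, Andr\'e \cite{An} proved that $\ks$ is motivated. That notion formally inverts the Lefschetz operator, and so it does not produce cycles.

Schreieder and Soldatenkov \cite[Theorem 1.1]{SS} constructed a functor $\limKS$ and an embedding $\ks$ for limit mixed Hodge structures. Their functor takes values in the category $\mathsf{(MHS_{Ab})}$ of polarizable mixed Hodge structures of weight one. It is defined on those objects of the category $\mathsf{(PMHS_{K3})}$ of polarized mixed Hodge structures of K3 type which arise as limits, and they leave open whether it extends further. In this paper we remove that restriction and, more substantially, we lift their embedding from mixed Hodge structures to mixed motives.

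An \emph{orthogonal mixed Hodge structure of K3 type} is a rational mixed Hodge structure (MHS) $V$ with $F^3V=0$ and $\dim F^2V=1$, together with a non-degenerate symmetric form $q\colon V\otimes V\to\Q(-2)$ which is a morphism of MHS. No nilpotent operator and no positivity are required. A MHS is \emph{of abelian type} if its Hodge types lie in $\{0,1\}^2$.

\begin{thm}\label{thm:hodge}
Let $(V,q)$ be an orthogonal MHS of K3 type. Every finite-dimensional left $\Cl(V,q)$-module $H$ carries a unique MHS of abelian type for which $V(1)\to\End(H)$ is a morphism. For $H=\Cl(V,q)$ this structure is functorial for isometric embeddings of MHS, and it extends $\limKS$ to a functor $\mathsf{(PMHS_{K3})}\to\mathsf{(MHS_{Ab})}$.
\end{thm}

This statement is elementary. Closely related structures occur at the boundary of orthogonal Shimura varieties, see \cite{HM,Bh}. The point of our proof is that, unless $V$ is pure, it builds $H$ from tensor powers of $V$. It can therefore be repeated with motives.

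Let $C$ be a smooth complex algebraic curve, $0\in C$ and $C^*=C\setminus\{0\}$. Let $\pi\colon X\to C^*$ be a smooth projective family of $d$-dimensional varieties with $h^{2,0}=1$, with a relatively ample class $L$. Let $\mathcal V$ be a sub-variation of the primitive part of $R^2\pi_*\Q$ which contains $H^{2,0}$. We polarize it by a positive rational multiple $q$ of $\int L^{d-2}xy$; this includes the Beauville--Bogomolov form. We shrink $C$ freely and make a sufficiently ramified finite base change once and for all. Then $X$ has a projective semi-stable model $\XX\to C$ with central fibre $X_0$, the monodromy of $\mathcal V$ at $0$ is $e^N$ with $N$ nilpotent, and there is a Kuga--Satake abelian scheme $A\to C^*$ \cite{De}. Write $V$ for the limit MHS of $\mathcal V$.

Ayoub's nearby cycle functor gives limit motives $\Psi h(X)$ and $\bH:=\Psi h^1(A)[1]$ in Voevodsky's category $\DM$ of geometric motives over $\C$ with rational coefficients. They realize to $H^*_{lim}(X_t,\Q)$ and $\limKS(V)$. Our main result is the following.

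\begin{thm}\label{thm:main}
Suppose that $N\neq0$ and that one of the following holds.
\begin{enumerate}
\item[(a)] The fibres of $\pi$ are hyperk\"ahler manifolds. More generally, they have dimension $2n$, their algebra of holomorphic forms is $\C[\sigma]/(\sigma^{n+1})$ for a two-form $\sigma$, and they are birational to projective varieties with canonical singularities and trivial canonical class.
\item[(b)] The fibres of $\pi$ are surfaces, and the components of $X_0$ satisfy Bloch's conjecture on zero-cycles.
\end{enumerate}
Then $V\subset H^2_{lim}(X_t,\Q)$ is the cohomology of a direct summand $\bV[-2]$ of $\Psi h(X)$, and $\ks$ is the Hodge realization of a split monomorphism
$$\bV(1)\longrightarrow \bH\otimes\bH^\vee\qquad\text{in }\DM .$$
\end{thm}

Case (a) is unconditional. It needs no assumption on the deformation type or on $b_2$, and it covers resolutions of singular irreducible symplectic varieties. In case (b) the components of $X_0$ automatically have $p_g=0$. If the fibres are not of general type, then neither are the components \cite{Ta}, and the hypothesis holds by \cite{BKL}. A proof of Bloch's conjecture for all surfaces with $p_g=0$ is given in the preprint \cite{O2}; one was announced earlier by Guletski\u{\i}. Granting it, (b) covers all surfaces with $p_g=1$. Our proofs use neither \cite{O1} nor \cite{O2}.

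The theorem has a consequence in terms of cycle classes. Put $Y=X\times_{C^*}A\times_{C^*}A$. By means of $q$ and a polarization of $A$, we view $\ks$ as a class
$$\kappa_t\in \mathcal V_t\otimes H^1(A_t,\Q)^{\otimes2}(2)\subset H^4(Y_t,\Q(2)).$$

\begin{cor}\label{cor:class}
In the situation of Theorem \ref{thm:main}, let $\mathcal Y\to C$ be any projective model of $Y$ with smooth total space. There is a motivic cohomology class in $H^4_{\mathcal M}(\mathcal Y_0,\Q(2))$ whose Betti realization is sent to $\kappa_t$ by the specialization map $H^4(\mathcal Y_0,\Q(2))\to H^4(Y_t,\Q(2))$.
\end{cor}

If $\kappa_t$ were known to be algebraic, one would obtain such a class by restricting the closure of a cycle to $\mathcal Y_0$. We also obtain limit versions of the Lefschetz standard conjecture in degree two and of the algebraicity of Hodge isometries.

\begin{cor}\label{cor:lef}
Let $X$ and $X'$ be families as in Theorem \ref{thm:main}.
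\begin{enumerate}
\item The inverse of $L^{d-2}\colon H^2_{lim}(X_t)\to H^{2d-2}_{lim}(X_t)(d-2)$ is induced by a morphism $\Psi h(X)(d-2)[2d-4]\to\Psi h(X)$.
\item Every isometry of MHS $V\cong V'$ is induced by a morphism $\Psi h(X)\to\Psi h(X')$.
\end{enumerate}
\end{cor}

We do not treat the case $N=0$. For a constant family, the conclusion of Theorem \ref{thm:main} implies that $\ks$ is algebraic on the fibre itself. Nor do we treat arbitrary varieties with $h^{2,0}=1$ of dimension at least three, where we have no control of zero-cycles on the strata of $X_0$.

The proof of Theorem \ref{thm:main} has three steps. Section \ref{sec:clifford} constructs the Clifford multiplication from a motivic lift of $(V,q)$. Section \ref{sec:fibre} uses the minimal model program to control the birational part of $\Psi h(X)$. Section \ref{sec:lift} finds a lift of $(V,q)$ inside $\Psi h(X)$. The obstructions to this lie in negative extension groups, of the kind that appear in the Beilinson--Soul\'e conjecture. We use the cup product to show that the obstructions vanish, without knowing that the groups do.

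\section{Preliminaries}

\subsection{Motives and their Hodge realization}
We write $h(Y)\in\DM$ for the cohomological motive of $Y$, and $\LL=\Q(-1)[-2]$. Thus $H^i_{\mathcal M}(Y,\Q(j))=\Hom(\Q,h(Y)(j)[i])$. The category $\DM$ is rigid and idempotent complete, and it is the homotopy category of a stable symmetric monoidal $\infty$-category. The Hodge realization $\rho$ is an exact tensor functor to the bounded derived category of graded-polarizable MHS \cite{Tu1}. We put $H^i(M)=H^i(\rho M)$.

We say that $M$ has \emph{weights} $\le a$ if it is an iterated extension of objects $T[i]$, with $T$ a Chow motive and $i\le a$. These bounds add under tensor products. For Chow motives one has $\Hom(T,T'[i])=0$ for $i>0$ \cite{Voe}. Hence
\begin{equation}\label{eq:weights}
\Hom(M,\LL^j)=0\quad\text{if $M$ is a direct summand of a motive of weights}\le-1 .
\end{equation}

Let $\E\subset\DM$ be the thick subcategory generated by the $h(Y)$ with $Y$ smooth and projective. It is closed under tensor products and contains $\E(-1)$. The following form of the Lefschetz $(1,1)$-theorem is well known, cf.\ \cite{BK,Vol}.

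\begin{lem}\label{lem:11}
If $M^\vee\otimes M'\in\E(1)$, then $\Hom(M,M')\to\Hom(\rho M,\rho M')$ is bijective.
\end{lem}

\begin{proof}
By duality and the five lemma, we may take $M=\Q$ and $M'=h(Y)(1)[i]$, with $Y$ smooth, projective and connected. The source is $\C^*\otimes\Q$ for $i=1$, it is $\mathrm{Pic}(Y)\otimes\Q$ for $i=2$, and it is zero otherwise. The target is an extension of $\Hom(\Q,H^i(Y)(1))$ by $\Ext^1(\Q,H^{i-1}(Y)(1))$. It vanishes for $i\neq1,2$, by weights and, for $i=3$, by semi-simplicity of polarizable Hodge structures. For $i=1,2$ the map is the logarithm, respectively the first Chern class in Deligne cohomology. Both are bijective by the exponential sequence.
\end{proof}

In particular, $\rho$ is fully faithful on the thick subcategory
$$\E_1=\{M\in\E\mid M^\vee\in\E(1)\}.$$
This subcategory contains $\Q$, $\Q(-1)$ and $h^1$ of every abelian variety. Hence every graded-polarizable MHS of abelian type lifts uniquely to $\E_1$.

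\subsection{Birational motives}
Let $\Chow$ be the category of birational Chow motives \cite{KSu}. It is the idempotent completion of the category of effective Chow motives modulo the morphisms which factor through some $T\otimes\LL$ with $T$ effective. The motive $h^\circ(Y)\in\Chow$ is contravariant in the smooth variety $Y$, and dense open immersions induce isomorphisms. For a singular variety, $h^\circ$ denotes the birational motive of the smooth locus. We use the following facts.

\begin{enumerate}
\item[(B1)] A dominant map $Y\dashrightarrow Y'$ makes $h^\circ(Y')$ a direct summand of $h^\circ(Y)$. It induces an isomorphism if the general fibre of a proper model is rationally connected. See \cite{KSu} and \cite[Theorem 1.3]{Vi}.
\item[(B2)] The weight complex \cite{Bo} gives an exact functor $w^\circ\colon\E\to K^b(\Chow)$. Its kernel is $\E(-1)$, by Bondarko and Sosnilo \cite[Theorem 3.2.1]{BS}.
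\item[(B3)] The functor $H^j(-,\OO)$ factors through $\Chow$. By the weight spectral sequence, the $i$-th cohomology of the complex $H^j(w^\circ M,\OO)$ is $\gr^0_F\gr^W_jH^{i+j}(M)$.
\end{enumerate}

Call a Chow motive $T$ \emph{basic} if it is a direct summand of the motive of an abelian variety, $H^*(T)$ is an irreducible Hodge structure, and $\gr_F^0H^*(T)\ne0$. Let $\B\subset\Chow$ consist of the finite direct sums of images of basic motives. On summands of motives of abelian varieties, cohomology is conservative and homologically trivial endomorphisms form a nilpotent ideal \cite{Ki,An2}. So a morphism of basic motives is either an isomorphism or zero on cohomology, and basic motives have local endomorphism rings. By the Krull--Schmidt theorem, $\B$ is closed under direct summands. Therefore $K^b(\B)$ is idempotent complete, and
$$\Eab=\{M\in\E\mid w^\circ M\text{ is isomorphic to an object of }K^b(\B)\}$$
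is a thick subcategory.

\begin{lem}\label{lem:ab}
\begin{enumerate}
\item $\B$ contains the birational motives of curves and of powers of an elliptic curve $E$.
\item If $M\in\Eab$ and $\gr^0_FH^*(M)=0$, then $M\in\E(-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a curve, decompose the Jacobian into simple factors up to isogeny. The Hodge conjecture holds for powers of $E$. Hence $h(E^m)$ is a sum of motives with irreducible cohomology, each determined by its cohomology. The Hodge structures that occur are the $B_k(-j)$ with $k,j\ge0$, where $B_k\subset\Sym^kH^1(E)$ is the irreducible summand containing the $(k,0)$-part. The corresponding motives are $T_k\otimes\LL^j$ with $T_k$ basic.

(2) Represent $w^\circ M$ by a complex with the least possible number of basic summands. No matrix entry of a differential is an isomorphism, since otherwise a contractible summand would split off. So the differentials vanish after applying $H^*(-,\OO)$. By (B3) all terms are zero, and we conclude by (B2).
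\end{proof}

\subsection{Limit motives}
Let $i\colon\{0\}\to C$ and $j\colon C^*\to C$ be the inclusions, and fix a local coordinate at $0$. Ayoub's functor $\Psi$ is an exact tensor functor from constructible motives over $C^*$ to $\DM$. For a given $M$, after a finite base change, it agrees with the unipotent nearby cycles $i^*j_*(M\otimes\mathcal Log)$, and there is an exact triangle
\begin{equation}\label{eq:mon}
i^*j_*M\longrightarrow\Psi M\stackrel{N}\longrightarrow\Psi M(-1).
\end{equation}
See \cite[Chapter 3]{Ay1} and \cite[\S\S10--11]{Ay2}. We choose our base change so that this applies to $h(X)$, $h(A)$ and $h(Y)$, and so that $A$ also has a semi-stable model.

By Tubach \cite[Theorem 4.4]{Tu1}, the realization to mixed Hodge modules commutes with the six operations; see also \cite{Tu2} for nearby cycles. Hence $H^*(\Psi h(X))$ is the limit MHS $H^*_{lim}(X_t,\Q)$, with its cup product and monodromy operator.

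Let $D$ be a reduced divisor in a dlt pair. Its \emph{strata} are the irreducible components of the intersections of its components. The pair has simple normal crossings at the generic point of each stratum. Alternating sums of restriction maps therefore define a complex $\mathcal C(D)$ in $\Chow$, whose term in degree $m$ is the sum of the $h^\circ(S)$ over the strata $S$ of codimension $m$ in $D$. Such complexes are studied by Hotchkiss and Stapleton \cite{HS}.

\begin{lem}\label{lem:psi}
We have $\Psi h(X)\in\E$, $w^\circ\Psi h(X)\cong\mathcal C(X_0)$ and $\bH\in\E_1$.
\end{lem}

\begin{proof}
Put $P=\Psi h(X)$ and $\chi=i^*j_*h(X)$. By purity, the cone of $h(X_0)\to\chi$ is an iterated extension of the motives $h(S)(-c)[-c]$, where $S$ is a stratum of codimension $c\ge1$ in $\XX$. So $\chi\in\E$ and $w^\circ\chi\cong w^\circ h(X_0)=\mathcal C(X_0)$. We have $P(-m)\in\E$ for $m\gg0$. Descending induction with the twists of \eqref{eq:mon} gives $P\in\E$. Then $P(-1)\in\E(-1)$, so $w^\circ P\cong w^\circ\chi$.

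The same argument for $A$ gives $\bH\in\E$. A polarization gives $\bH^\vee\cong\bH(1)$ \cite{Ku}, so $\bH\in\E_1$.
\end{proof}

\section{Clifford modules}\label{sec:clifford}

Let $(V,q)$ be an orthogonal MHS of K3 type of rank $r$. Write $\Cl=\Cl(V,q)$, let $\sigma$ span $F^2V$, and put $I=W_1V$ and $J=V/I$. Both $\sigma$ and $I$ are isotropic. By duality and Hodge symmetry there are three cases, according to the weight $2+\nu$ of $\sigma$:
\begin{itemize}
\item $\nu=0$, and $V$ is pure;
\item $\nu=1$ (type II), and $I\cong H^1(E)$ for an elliptic curve $E$;
\item $\nu=2$ (type III), and $I\cong\Q$.
\end{itemize}
If $\nu>0$, then $\gr^0_FV=\gr_F^0I$, and $J$ is an extension of $I(-\nu)$ by a sum of copies of $\Q(-1)$. A limit MHS has $\nu>0$ exactly when $N\ne0$.

The algebra $\Cl$ is semi-simple and has no non-trivial $\mathbb Z/2$-graded two-sided ideal. So a nonzero graded module $\Phi$ is faithful, and
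\begin{equation}\label{eq:gen}
\text{every finite-dimensional $\Cl$-module is a direct summand of some $\Phi^{\oplus a}$.}
\end{equation}

\subsection{The mixed Hodge structure}
Call a MHS of abelian type on a $\Cl$-module $H$ \emph{compatible} if $V(1)\otimes H\to H$ is a morphism.

\begin{lem}\label{lem:unique}
A compatible MHS satisfies $F^1H=\sigma H_\C$. If $\nu=0$, it is pure of weight one. If $\nu>0$, then $W_1H=IH$ and $W_0H=\epsilon H$, where $\epsilon\in\Cl$ is the product of a basis of $I$. In particular, $\Cl$-linear maps between modules with compatible MHS are morphisms of MHS.
\end{lem}

\begin{proof}
An isotropic subspace $I_0$ is Lagrangian in a hyperbolic subspace, whose Clifford algebra is $\End(\Lambda^\bullet I_0)$. So every Clifford module is free over $\Lambda^\bullet I_0$. This gives the equalities in what follows, while the inclusions come from compatibility. We have $\sigma H_\C\subset F^1H\subset\ker\sigma=\sigma H_\C$. If $\nu=0$, this applies to each module $\gr^W_iH$. There $F^1$ has half the dimension, so only $i=1$ occurs. If $\nu>0$, then $I$ lowers weights by at least one and $\epsilon$ by two. Hence
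$$IH\subset W_1H\subset\ker\epsilon=IH,\qquad \epsilon H\subset W_0H\subset\{x\mid Ix=0\}=\epsilon H. $$
This proves the lemma.
\end{proof}

The next proof uses Chevalley's construction of spinors from an isotropic subspace.

\begin{lem}\label{lem:exist}
Every finite-dimensional $\Cl$-module has a compatible MHS.
\end{lem}

\begin{proof}
If $\nu=0$, then $q(\sigma,\bar\sigma)\neq0$ and $H_\C=\sigma H_\C\oplus\bar\sigma H_\C$. This Hodge structure is compatible, since $\sigma^2=\bar\sigma^2=0$ and $V^{1,1}$ anticommutes with $\sigma$ and $\bar\sigma$.

Let $\nu>0$. As a quotient of the tensor algebra of $V(1)$, the graded module $\Phi=\Cl/\Cl\cdot I$ has a MHS for which $V(1)\otimes\Phi\to\Phi$ is a morphism. The filtration by tensor degree has quotients $\Lambda^i(J(1))$. These are iterated extensions of exterior powers of $I(1-\nu)$, which is $H^1(E)$ or $\Q(-1)$. So $\Phi$ is of abelian type. We conclude by \eqref{eq:gen}, since $\Cl$-linear projectors on $\Phi^{\oplus a}$ are morphisms by Lemma \ref{lem:unique}.
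\end{proof}

\subsection{The motivic construction}\label{subsec:mot}
Assume that $\nu>0$. Let $\bI$ and $\bJ(1)$ be the lifts of $I$ and $J(1)$ to $\E_1$. Thus $\bI$ is $h^1(E)[1]$ or $\Q$, and $\bJ$ is an extension of $\bI(-\nu)\cong\bI^\vee(-2)$ by a sum of copies of $\Q(-1)$. It follows that
\begin{equation}\label{eq:IJ}
\bI[-2]\text{ has weights}\le-\nu,\qquad \bJ[-2]\text{ has weights}\le\nu .
\end{equation}
Let $\E_E$ be the thick subcategory generated by the $h(E^m)$; in type III, choose $E$ arbitrarily. It is closed under tensor products and contains $\bI$, $\bJ$, $\bI^\vee(-2)$ and $\bJ^\vee(-2)$. By Lemma \ref{lem:ab}, it is contained in $\Eab$.

A \emph{motivic lift} of $(V,q)$ is an exact triangle $\bI\to\bV\to\bJ$ which realizes to $I\to V\to J$, together with a morphism $\mathbf q\colon\Sym^2\bV\to\Q(-2)$ which realizes to $q$.

\begin{lem}\label{lem:nondeg}
For a motivic lift, a morphism $\bV\to\bV^\vee(-2)$ is invertible if its realization is.
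\end{lem}

\begin{proof}
The cone $\Gamma$ lies in $\E_E$ and has zero realization. So $\Gamma\in\E(-1)$ by Lemma \ref{lem:ab}. Since $\Gamma^\vee\in\E(2)$, Lemma \ref{lem:11} gives $\End(\Gamma)=0$.
\end{proof}

\begin{prop}\label{prop:clifford}
Let $(\bV,\mathbf q)$ be a motivic lift of $(V,q)$. Let $\bH\in\E_1$ realize to a $\Cl$-module $H$ with its compatible MHS. Then the multiplication $V(1)\otimes H\to H$ lifts to a morphism $\bV(1)\otimes\bH\to\bH$.
\end{prop}

\begin{proof}
The quotient $\Cl/\Cl\cdot I$ cannot be formed in a triangulated category, so we work with complexes. By \cite[Th\'eor\`eme B.1]{Ay3}, the large category of effective homological motives is a Verdier quotient of the homotopy category of complexes of presheaves of $\Q$-vector spaces on smooth varieties. The quotient functor $\ell$ inverts quasi-isomorphisms, and it is symmetric monoidal for the sectionwise tensor product. By Voevodsky's cancellation theorem, its target contains the category of duals of objects of $\E$ as a full subcategory. In particular it contains $\bI(2)$, $\bV(2)$ and $\Q(2)$.

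Using a roof and a mapping cylinder, represent $\bI(2)\to\bV(2)$ by an injection of complexes $\tilde I\subset\tilde V$. By \eqref{eq:weights} and \eqref{eq:IJ}, $\mathbf q$ vanishes on $\Sym^2\bI$. Using another roof, we can therefore represent $\mathbf q(4)$ by a map of complexes
$$\tilde q\colon\Sym^2\tilde V\longrightarrow\Sym^2\tilde V/\Sym^2\tilde I\longrightarrow\Theta,\qquad \ell(\Theta)\cong\Q(2).$$
Let $\mathcal R$ be the presheaf of dg algebras generated over $\Sym^\bullet\Theta$ by $\tilde V$, with the relations
$$xy+(-1)^{|x||y|}yx=2\tilde q(x,y).$$
Give it a second grading, with $\tilde V$ in degree one and $\Theta$ in degree two, and write $\mathcal R/\mathcal R\tilde I=\bigoplus_m\Phi_m$.

Over each smooth variety, choose an ordered homogeneous basis of $\tilde V$ which ends with a basis of $\tilde I$. By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials without repeated even factors form a basis of $\mathcal R$ over $\Sym^\bullet\Theta$. Since $\tilde q(\tilde I,\tilde I)=0$, those with a factor in $\tilde I$ span $\mathcal R\tilde I$. So the filtration of $\Phi_m$ by the number of factors from $\tilde V$ has quotients
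$$\Lambda^i(\tilde V/\tilde I)\otimes\Sym^j\Theta,\qquad i+2j=m .$$

Consequently $\bF_m:=\ell(\Phi_m)(-m)$ is an iterated extension of the motives $\Lambda^i(\bJ(1))$ with $i\le m$ and $i\equiv m\bmod 2$. These are in turn iterated extensions of exterior powers of $\Q(-1)$ or of $h^1(E)[1]$. We have $\Lambda^2(\Q(-1))=0$ and $\Lambda^k(h^1(E)[1])=h^k(E)[k]$. Hence $\bF_m\in\E_1$, its realization is a MHS of abelian type in degree zero, and $\Lambda^i(\bJ(1))=0$ for $i>r$.

Multiplication by $\tilde V$ and by $\Theta$ gives commuting morphisms
$$\bV(1)\otimes\bF_m\to\bF_{m+1},\qquad \tau\colon\bF_m\to\bF_{m+2}.$$
The cone of $\tau$ is $\Lambda^{m+2}(\bJ(1))$, so $\tau$ is invertible for $m\ge r$. Put $\bF=\bF_r\oplus\bF_{r+1}$. Using $\tau^{-1}$, we obtain a morphism $\bV(1)\otimes\bF\to\bF$. By the relations in $\mathcal R$, it makes $H^0(\bF)$ a nonzero graded $\Cl$-module with compatible MHS.

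By \eqref{eq:gen}, there are $\Cl$-linear maps $H\to H^0(\bF)^{\oplus a}\to H$ whose composition is the identity. They are morphisms of MHS by Lemma \ref{lem:unique}, and so they lift to $\E_1$. The required morphism is
$$\bV(1)\otimes\bH\to\bV(1)\otimes\bF^{\oplus a}\to\bF^{\oplus a}\to\bH.$$
This concludes the proof.
\end{proof}

\section{The birational motive of the central fibre}\label{sec:fibre}

\subsection{Passing to a minimal model}
The next proposition adapts the collapsing argument of de Fernex, Koll\'ar and Xu \cite{dFKX}. For similar arguments with Kato homology and with RC-invariant functors, see Tian \cite{Ti} and Burke \cite{Bu}. We include a proof of the version that we need.

\begin{prop}\label{prop:mmp}
If $\XX\dashrightarrow\XX'$ is a sequence of divisorial contractions and flips of the $K_\XX$-minimal model program over $C$, then $\mathcal C(X_0)$ and $\mathcal C(X'_0)$ are homotopy equivalent.
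\end{prop}

\begin{proof}
The central fibre is trivial over $C$, so the program preserves the $\Q$-factorial dlt property of $(\XX,X_0)$. It suffices to treat one step $\XX\dashrightarrow\XX^+$ starting from such a pair. Let $f\colon\XX\to\ZZ$ be the contraction of the extremal ray $R$, and write $X_0=\sum D_i$.

The strata are the log canonical centres. They are normal, and distinct components of an intersection of some $D_i$ are disjoint \cite[Theorem 4.16]{Ko}. Discrepancies increase strictly over $f(\Ex f)$ \cite[Lemma 3.38]{KM}. So the strata of $X_0^+$ are the transforms of the strata not contained in $\Ex f$. Thus $\mathcal C(X_0^+)$ is the quotient of $\mathcal C(X_0)$ by the termwise split subcomplex $\mathcal C'$ of strata contained in $\Ex f$. We must show that $\mathcal C'$ is contractible.

Suppose first that $D_i\cdot R=0$ for all $i$. Then each $D_i$ is the pullback of a $\Q$-Cartier divisor on $\ZZ$. A stratum $S$ of codimension $c$ in $\XX$ is therefore the full preimage of a connected component of an intersection of $c$ such divisors. Hence $\dim f(S)\ge\dim S$ and $S\not\subset\Ex f$. So $\mathcal C'=0$.

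Otherwise, as $X_0\cdot R=0$, some component $D_0$ is $f$-ample. Since $-(K_\XX+X_0)$ is $f$-ample, the Ambro--Fujino vanishing theorem \cite[Theorem 11.1]{Fu} gives $R^1f_*\mathcal I_T=0$ for every reduced union $T$ of strata. Thus
\begin{equation}\label{eq:conn}
\OO_\ZZ\to f_*\OO_T\ \text{ is surjective.}
\end{equation}
In particular $T\to f(T)$ has connected fibres, and the image of a stratum is normal.

Let $S\subset\Ex f$ be a stratum with $S\not\subset D_0$. Every fibre of $f$ over $f(S)$ meets $D_0$. By \eqref{eq:conn} for $S\cup D_0$, the intersection $S\cap D_0$ surjects onto $f(S)$. By \eqref{eq:conn} for $S\cap D_0$, it is connected, and hence a single stratum. By adjunction, the general fibres of $S$ and of $S\cap D_0$ over $f(S)$ are dlt log Fano varieties. They are therefore rationally connected \cite{Zh}. By (B1), $h^\circ(S)\to h^\circ(S\cap D_0)$ is an isomorphism.

We claim that every stratum $S'\subset D_0\cap\Ex f$ arises in this way. We have $S'\neq D_0$, because an exceptional divisor is negative on $R$. So $S'$ is a component of $S\cap D_0$ for a unique stratum $S\not\subset D_0$. Suppose that $S\not\subset\Ex f$, so that $S\to f(S)$ is birational.

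We shrink $\ZZ$ around the generic point of $f(S')$. By connectedness of the fibres, we may assume that $S\cap D_0=S'$. The divisor $D_0|_S$ is effective and relatively ample, so it is not exceptional by the negativity lemma. Shrinking further, we may assume that $S\cong f(S)$, and that $S'$ is principal in $S$ and lies in the simple normal crossing locus. An equation of $S'$ in $S$ extends by zero to $S\cup D_0$. By \eqref{eq:conn} it lifts to a function $g$ on $\ZZ$. The effective divisor $\operatorname{div}(f^*g)-D_0$ does not contain $S'$. But it is negative on $R$, so it contains $\Ex f$. This contradiction proves the claim.

It follows that $\mathcal C'$ is, up to shift, the cone of an isomorphism of complexes.
\end{proof}

\subsection{The strata of a minimal model}
From now on we assume the hypotheses of Theorem \ref{thm:main}. We put $P=\Psi h(X)$, and $n=1$ in case (b). For $1\le k\le n$, the cup product $\Sym^k\mathcal V\to R^{2k}\pi_*\Q$ is bijective on $F^{2k}$ and on $\gr^0_F$. Polarizable variations are semi-simple, so this persists in the limit. Let $\delta$ span $\gr^0_FI$. We obtain:
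\begin{equation}\label{eq:forms}
\sigma^k\text{ is a basis of }F^{2k}H^{2k}(P),\qquad\delta^k\text{ is a basis of }\gr_F^0H^{2k}(P).
\end{equation}
Moreover, $\gr^0_FH^i(P)=0$ for all other $i\ge2$.

\begin{prop}\label{prop:ab}
The motive $P$ lies in $\Eab$.
\end{prop}

\begin{proof}
In case (b), (B3) and Lemma \ref{lem:psi} give $\bigoplus_iH^2(D_i,\OO)=\gr^0_F\gr_2^WH^2(P)$, where the $D_i$ are the components of $X_0$. This vanishes since $\nu>0$. Bloch's conjecture then gives $h^\circ(D_i)\cong\Q\oplus h^1(\operatorname{Alb}D_i)$ \cite{KMP}. The other strata are curves and points. So all terms of $\mathcal C(X_0)$ lie in $\B$.

In case (a), the fibres have good minimal models. By \cite[Theorem 2.12 and Corollary 2.9]{HX}, a minimal model program with scaling ends with a model $\XX'$ such that $K_{\XX'}\sim_{\Q,C}0$. By Proposition \ref{prop:mmp}, it suffices to show that $h^\circ(S)\in\B$ for every stratum $S$ of $X_0'$. By adjunction, $S$ carries a boundary $\Delta_S$ such that $(S,\Delta_S)$ is dlt and $K_S+\Delta_S\sim_\Q0$.

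A non-minimal stratum $S$ contains a stratum $S'$ which is a component of $\lfloor\Delta_S\rfloor$. The base $B$ of the maximal rationally connected fibration of a resolution of $S$ is not uniruled \cite{GHS}. By \cite[Proposition 19]{KX}, a boundary component with coefficient one of a dlt log Calabi--Yau pair dominates every non-uniruled variety dominated by the pair. So $S'$ dominates $B$. By (B1), $h^\circ(S)\cong h^\circ(B)$ is a summand of $h^\circ(S')$. It therefore suffices to treat the minimal strata. These are all birational to each other \cite[Theorem 4.40]{Ko}. Let $c$ be their codimension in $X_0'$.

The class $\delta^n$ has weight $(2-\nu)n$. By (B3), the complex $\mathcal C(X'_0)$ has a nonzero term in degree $\nu n$. Hence $c\ge\nu n$; compare \cite{KLSV}.

\smallskip
\noindent\textbf{Type III case.} Here $c=2n$, so the minimal strata are points.

\smallskip
\noindent\textbf{Type II case.} We use Steenbrink's description of the limit MHS \cite{St}. Extend $\sigma$ to a generator of the direct image of $\Omega^2_{\XX/C}(\log X_0)$. By \eqref{eq:forms}, $\sigma^n$ generates the direct image of $\omega_{\XX/C}$, which equals that of $\omega_{\XX'/C}$. Its divisor on $\XX'$ is effective and $\Q$-linearly trivial over $C$. Near $0$ it is thus an integral multiple of the reduced fibre $X_0'$. This multiple is zero, because $\sigma^n$ is a generator.

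The map $\XX'\dashrightarrow\XX$ is an isomorphism at the generic points of the strata. So a minimal stratum $S$ of $X'_0$ is birational to a stratum $Z$ of $X_0$, say a component of $D_0\cap\dots\cap D_c$. The logarithmic form $\sigma$ is non-degenerate at the generic point of $Z$.

Let $X_0^{(m)}$ be the disjoint union of the strata of codimension $m$. The weight spectral sequence gives inclusions of Hodge structures
$$\gr^W_4H^2(P)\subset H^0(X_0^{(2)})(-2),\qquad \gr^W_3H^2(P)\subset H^1(X_0^{(1)})(-1),$$
which on $F^2$ are given by residues. As $\sigma\in W_3$, its double residues vanish. Its simple residues are the images of $\sigma\in\gr_3^WV(1)\cong H^1(E)$ under morphisms of Hodge structures. So they are pullbacks of one-forms under morphisms to $E$. If $z_i$ is a local equation of $D_i$, we get at a general point of $Z$
$$\sigma|_Z=\sum_{i=1}^c\frac{dz_i}{z_i}\wedge\alpha_i+\beta .$$
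Here $\beta$ is a local two-form on $Z$, and $\alpha_i$ is pulled back under a morphism $\varphi_i\colon Z\to E$.

Non-degeneracy forces $\alpha_1\wedge\dots\wedge\alpha_c\neq0$. Hence $c\le\dim Z=2n-c$. So $c=n$, and $(\varphi_i)\colon Z\to E^n$ is generically finite. In particular $\kappa(Z)\ge0$, while $K_S+\Delta_S\sim_\Q0$ gives $\kappa(Z)\le0$. The Albanese map of a variety of Kodaira dimension zero is surjective with connected fibres \cite{Ka}. Thus $Z$ is birational to an abelian variety isogenous to $E^n$. By Lemma \ref{lem:ab}, $h^\circ(Z)\in\B$.
\end{proof}

\section{The motive of the limit MHS}\label{sec:lift}

The motive $P$ is a commutative algebra, with a class $L\colon\LL\to P$ and a trace $\int\colon P\to\LL^{2n}$. We first remove degrees zero and one. In case (a), write $h(X)=\Q\oplus h'$, where $h'$ is the kernel of $x\mapsto\int L^{2n}x$. In case (b), write $h(X)=h^0\oplus h^1\oplus h'$, using Murre's projectors over the function field of $C$ \cite{KMP}. Put $P'=\Psi h'$. Then $H^i(P')$ is zero for $i\le1$, and it equals $H^i(P)$ for $i\ge2$.

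We write $\sI=\bI[-2]$ and $\sJ=\bJ[-2]$, and we put $U_k=\Sym^k\sI$ and $U=\bigoplus_{k=1}^nU_k$. Since $\bI^\vee\otimes P'\in\E(1)$, Lemma \ref{lem:11} lifts $I\subset H^2(P')$ to a morphism $\sI\to P'$. Its powers $U_k\to P$ for $2\le k\le n$ have zero component in $\Q$, by \eqref{eq:weights}. We obtain an exact triangle
$$U\longrightarrow P'\longrightarrow Q .$$
By \eqref{eq:forms}, the first map is bijective on $\gr^0_FH^*$. Proposition \ref{prop:ab} and Lemma \ref{lem:ab} give
$$Q\in\E(-1).$$

We have $H^i(Q)=0$ for $i\le1$ and $H^2(Q)=H^2(P)/I$. Since $\bJ^\vee\in\E(2)$, Lemma \ref{lem:11} lifts $J\subset H^2(Q)$ to a morphism $\sJ\to Q$. Let $G$ be the homotopy fibre product $P'\times_Q\sJ$. It sits in an exact triangle
$$U\longrightarrow G\longrightarrow\sJ\xrightarrow{(o_1,\dots,o_n)}U[1],$$
and $G\to P'$ identifies $H^2(G)$ with $V$. Let $\sV=\bV[-2]$ be the fibre of $o_1\colon\sJ\to\sI[1]$. Its cohomology is $H^2(\sV)=H^2(G)=V$.

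\begin{prop}\label{prop:obs}
We have $o_k=0$ for $2\le k\le n$.
\end{prop}

The idea is in the spirit of Deligne's degeneration criterion. One thinks of $o_k$ as a derivation which sends $\sigma$ to a multiple of $\delta^k$. The trace must kill the derivative of $L^{2n-2k}\sigma^{k+1}$, whereas $\int L^{2n-2k}\sigma^k\delta^k\neq0$.

\begin{proof}
By induction, assume that $o_l=0$ for $2\le l<k$. Then the corresponding $U_l$ split off from $G$. The complement $G_k$ is the fibre of $(o_1,o_k,\dots,o_n)$. With $U'=\bigoplus_{l\ge k}U_l$, it sits in an exact triangle
$$U'\longrightarrow G_k\longrightarrow\sV\stackrel\partial\longrightarrow U'[1].$$
Up to sign, $\partial$ is the composition of $\sV\to\sJ$ with $(o_l)_{l\ge k}$. The map $G_k\to P$ gives a morphism
$$\phi\colon\Sym^{k+1}G_k\to\LL^{2k},\qquad x_0\cdots x_k\mapsto\int L^{2n-2k}x_0\cdots x_k .$$

The last triangle induces a decreasing filtration $\mathrm{Fil}^\bullet$ on $\Sym^{k+1}G_k$, with quotients
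$$\gr^j=\Sym^jU'\otimes\Sym^{k+1-j}\sV .$$
By the Leibniz rule, the boundary map $\gr^0\to\gr^1[1]$ is a nonzero rational multiple of the composition of $\Sym^{k+1}\sV\to\sV\otimes\Sym^k\sV$ with $\partial\otimes1$.

By \eqref{eq:IJ}, $\sV$ has weights $\le\nu$ and $U_l$ has weights $\le-l\nu$. So $\gr^j$ is a summand of a motive of weights $\le\nu(k+1)(1-j)$. By \eqref{eq:weights}, $\phi$ vanishes on $\mathrm{Fil}^2$, and so it factors through $\mathrm{Fil}^0/\mathrm{Fil}^2$. The induced map $\gr^1\to\LL^{2k}$ has zero composition with the boundary map. For $l>k$ it vanishes on $U_l\otimes\Sym^k\sV$, again by \eqref{eq:weights}. Let $b\colon U_k\otimes\Sym^k\sV\to\LL^{2k}$ be its remaining component. We have shown that the composition
\begin{equation}\label{eq:zero}
\Sym^{k+1}\sV\longrightarrow\sJ\otimes\Sym^k\sV\xrightarrow{o_k\otimes1}U_k[1]\otimes\Sym^k\sV\xrightarrow{b[1]}\LL^{2k}[1]
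\end{equation}
is zero.

For a motive $M$, write $M^\dagger=M^\vee\otimes\LL^2$. Then $o_k$ and $b$ correspond to morphisms
$$\tilde o\colon\LL^2\to\sJ^\dagger\otimes U_k[1],\qquad \tilde b\colon U_k\to\Sym^k(\sV^\dagger).$$
Using $\tilde b$ and $\sJ^\dagger\to\sV^\dagger$, we form
$$\mu\colon\sJ^\dagger\otimes U_k\longrightarrow\sV^\dagger\otimes\Sym^k(\sV^\dagger)\longrightarrow\Sym^{k+1}(\sV^\dagger).$$
The vanishing of \eqref{eq:zero} says that $\mu[1]\circ\tilde o=0$.

The source and the target of $\mu$ lie in $\E_E$. Their cohomology is concentrated in degree $2k+2$, and $\gr^0_F$ is one-dimensional for both. All $\gr^j$ have cohomology in even degrees only, so the realization of $b$ is given by the same integral as $\phi$. It follows that $\mu$ is bijective on $\gr^0_F$ provided that
$$\int L^{2n-2k}\delta^k\sigma^k\neq0 .$$
By the hard Lefschetz theorem, $\int L^{2n-2k}xy$ is a perfect pairing of MHS on $H^{2k}(P)$. It therefore pairs $\gr^0_F$ perfectly with $F^{2k}$, and the integral is nonzero by \eqref{eq:forms}.

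By Lemma \ref{lem:ab}, the cone $\Gamma$ of $\mu$ lies in $\E(-1)$. Its cohomology lies in degrees $\ge2k+1\ge5$. Hence Lemma \ref{lem:11} gives
$$\Hom(\LL^2,\Gamma)=\Hom(\Q(-2)[-4],\rho\Gamma)=0 .$$
Since $\mu[1]\circ\tilde o=0$, the morphism $\tilde o$ factors through $\Gamma$. So it is zero.
\end{proof}

\begin{cor}\label{cor:lift}
There are a motivic lift $(\bV,\mathbf q)$ of $(V,q)$ and a split monomorphism $\iota\colon\bV[-2]\to P'$ which induces the inclusion $V\subset H^2(P)$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:obs}, $G\cong\sV\oplus U_2\oplus\dots\oplus U_n$. Let $\iota$ be the restriction of $G\to P'$ to $\sV$. A rational multiple $\mathbf q$ of $\int L^{d-2}\iota(x)\iota(y)$ realizes to $q$. The induced morphism $\sV\to\sV^\dagger$ is invertible by Lemma \ref{lem:nondeg}. It factors through $\iota$, so $\iota$ has a left inverse.
\end{proof}

\section{Proof of the main results}

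\begin{proof}[Proof of Theorem \ref{thm:hodge}]
Existence and uniqueness are Lemmas \ref{lem:exist} and \ref{lem:unique}. An isometric embedding $V\to V'$ identifies the lines $F^2$ and the subspaces $W_1$. By the formulas of Lemma \ref{lem:unique}, the induced map of Clifford algebras is a morphism of MHS.

Let $(V,q,F^\bullet,N)$ be a polarized MHS of K3 type. Let $N'$ be the image of $N$ in the spin Lie algebra, acting on $H=\Cl$ by left multiplication. By \cite[Corollary 3.13]{CKS}, $e^{zN}F^\bullet$ is a polarized pure Hodge structure for $\operatorname{Im}z\gg0$. By \cite[Section 3.2]{SS}, its Kuga--Satake Hodge structure is given by
$$(e^{zN}\sigma)H_\C=e^{zN'}(\sigma H_\C),$$
and is polarized by a fixed spin-invariant form. This is a nilpotent orbit of weight one. By \cite[Theorem 6.16]{Sch}, $(H,\sigma H_\C,N')$ is an object of $\mathsf{(MHS_{Ab})}$. The map $\ks$ is a morphism of nilpotent orbits, and hence of their limit MHS. By uniqueness, the MHS defined by $N'$ is the one constructed above. On limits of variations, the triple $(H,\sigma H_\C,N')$ is the one that defines $\limKS$ in \cite{SS}.
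\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Corollary \ref{cor:lift} gives the summand $\bV[-2]$ and the form $\mathbf q$. By Lemma \ref{lem:psi}, $\bH\in\E_1$. By \cite[Theorem 1.1]{SS}, its realization is $\Cl(V,q)$ with its compatible MHS. Proposition \ref{prop:clifford} now gives a morphism $\bV(1)\to\bH\otimes\bH^\vee$ which realizes to $\ks$.

Pull back the trace form of $\bH\otimes\bH^\vee$ along this morphism. The resulting map $\bV(1)\to\bV(1)^\vee$ realizes to $2^rq$, so it is invertible by Lemma \ref{lem:nondeg}. Hence the lift of $\ks$ has a left inverse.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Consider the direct summand $M=h'\otimes h^1(A)^{\otimes2}$ of $h(Y)$. Using $\mathbf q$, the isomorphism $\bH^\vee\cong\bH(1)$ and $\iota$, we turn the lift of $\ks$ into a morphism
$$\zeta\colon\Q\longrightarrow\bV\otimes\bH\otimes\bH(2)\longrightarrow\Psi M(2)[4].$$
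It realizes to $\kappa_t$. The motive $\Psi M$ lies in $\E$ and has no cohomology in degrees below four. By Lemma \ref{lem:11},
$$\Hom(\Q,\Psi M(1)[4])=\Hom_{\mathrm{MHS}}(\Q,H^4(\Psi M)(1)).$$
Since $\kappa_t$ is invariant under monodromy, it follows that $N\circ\zeta=0$. By \eqref{eq:mon}, $\zeta$ lifts to $i^*j_*h(Y)(2)[4]$. Localization and proper base change give an exact sequence
$$H^4_{\mathcal M}(\mathcal Y_0,\Q(2))\longrightarrow\Hom(\Q,i^*j_*h(Y)(2)[4])\longrightarrow H^5_{\mathcal M,\mathcal Y_0}(\mathcal Y,\Q(2)).$$
The last group vanishes, because $\mathrm{CH}^2(\mathcal Y)\to\mathrm{CH}^2(Y)$ is surjective and $H^5_{\mathcal M}(\mathcal Y,\Q(2))=0$ for smooth $\mathcal Y$. So $\zeta$ comes from $H^4_{\mathcal M}(\mathcal Y_0,\Q(2))$. Finally, $h(\mathcal Y_0)\to\Psi h(Y)$ realizes to the specialization map.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lef}]
(1) Take for $\mathcal V$ the full primitive cohomology, and $q=\int L^{d-2}xy$. The pairing $\int y\,\iota(x)$ and the inverse of $\mathbf q$ give a morphism
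$$P(d-2)[2d-4]\longrightarrow\sV^\dagger\cong\sV\longrightarrow P .$$
On cohomology, it sends $L^{d-2}x$ to $x$ for $x\in V$, and it kills $L^{d-1}$. It remains to add the morphism $y\mapsto(\int Ly)L/\int L^d$.

(2) By Theorem \ref{thm:hodge}, the isometry induces an isomorphism of MHS between the Clifford algebras, which intertwines the two embeddings $\ks$. Since $\rho$ is fully faithful on $\E_1$, it lifts to an isomorphism $\bH\cong\bH'$. Theorem \ref{thm:main} gives a composition
$$\bV(1)\longrightarrow\bH\otimes\bH^\vee\cong\bH'\otimes\bH'^\vee\longrightarrow\bV'(1)$$
which realizes to the given isometry. We conclude because $\bV[-2]$ and $\bV'[-2]$ are direct summands of the two limit motives.
\end{proof}

\begin{thebibliography}{dFKX}

\bibitem[An]{An} Y. Andr\'e, \emph{On the Shafarevich and Tate conjectures for hyperk\"ahler varieties}, Math. Ann. 305 (1996).
\bibitem[An2]{An2} Y. Andr\'e, \emph{Motifs de dimension finie}, S\'eminaire Bourbaki, Exp. 929, Ast\'erisque 299 (2005).
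\bibitem[Ay1]{Ay1} J. Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique II}, Ast\'erisque 315 (2007).
\bibitem[Ay2]{Ay2} J. Ayoub, \emph{La r\'ealisation \'etale et les op\'erations de Grothendieck}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).
\bibitem[Ay3]{Ay3} J. Ayoub, \emph{L'alg\`ebre de Hopf et les groupes de Galois motiviques d'un corps de caract\'eristique nulle I}, J. reine angew. Math. 693 (2014).
\bibitem[BK]{BK} L. Barbieri-Viale and B. Kahn, \emph{On the derived category of 1-motives}, Ast\'erisque 381 (2016).
\bibitem[Bh]{Bh} T. Bhatnagar, \emph{Monodromy results for abelian surfaces and K3 surfaces with bad reduction}, arXiv:2411.16865.
\bibitem[BKL]{BKL} S. Bloch, A. Kas and D. Lieberman, \emph{Zero cycles on surfaces with $p_g=0$}, Compositio Math. 33 (1976).
\bibitem[Bo]{Bo} M. Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes}, J. K-Theory 6 (2010).
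\bibitem[BS]{BS} M. Bondarko and V. Sosnilo, \emph{On Chow-weight homology of geometric motives}, Trans. Amer. Math. Soc. 375 (2022).
\bibitem[Bu]{Bu} A. Burke, \emph{The dual complex and RC-invariant functors}, arXiv:2610.30608.
\bibitem[CKS]{CKS} E. Cattani, A. Kaplan and W. Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. 123 (1986).
\bibitem[dFKX]{dFKX} T. de Fernex, J. Koll\'ar and C. Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. 74 (2017).
\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil pour les surfaces K3}, Invent. Math. 15 (1972).
\bibitem[Fu]{Fu} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. RIMS 47 (2011).
\bibitem[GHS]{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).
\bibitem[HX]{HX} C. Hacon and C. Xu, \emph{Existence of log canonical closures}, Invent. Math. 192 (2013).
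\bibitem[HS]{HS} J. Hotchkiss and D. Stapleton, \emph{Complexes of stable birational invariants}, arXiv:2502.21090.
\bibitem[HM]{HM} B. Howard and K. Madapusi Pera, \emph{Arithmetic of Borcherds products}, Ast\'erisque 421 (2020).
\bibitem[KMP]{KMP} B. Kahn, J. Murre and C. Pedrini, \emph{On the transcendental part of the motive of a surface}, in: Algebraic cycles and motives, Vol. 2, Cambridge Univ. Press, 2007.
\bibitem[KSu]{KSu} B. Kahn and R. Sujatha, \emph{Birational motives I: pure birational motives}, Ann. K-Theory 1 (2016).
\bibitem[Ka]{Ka} Y. Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. 43 (1981).
\bibitem[Ki]{Ki} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005).
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.
\bibitem[KLSV]{KLSV} J. Koll\'ar, R. Laza, G. Sacc\`a and C. Voisin, \emph{Remarks on degenerations of hyper-K\"ahler manifolds}, Ann. Inst. Fourier 68 (2018).
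\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[KX]{KX} J. Koll\'ar and C. Xu, \emph{The dual complex of Calabi--Yau pairs}, Invent. Math. 205 (2016).
\bibitem[KS]{KS} M. Kuga and I. Satake, \emph{Abelian varieties attached to polarized $K_3$-surfaces}, Math. Ann. 169 (1967).
\bibitem[K\"u]{Ku} K. K\"unnemann, \emph{A Lefschetz decomposition for Chow motives of abelian schemes}, Invent. Math. 113 (1993).
\bibitem[Mo]{Mo} D. Morrison, \emph{The Kuga--Satake variety of an abelian surface}, J. Algebra 92 (1985).
\bibitem[O1]{O1} OpenAI, \emph{Algebraicity of Kuga--Satake correspondences for K3 surfaces}, preprint, October 2026, github.com/openai/math.
\bibitem[O2]{O2} OpenAI, \emph{Bloch's conjecture for surfaces with $p_g=0$}, preprint, September 2026, github.com/openai/math.
\bibitem[Sch]{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).
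\bibitem[SS]{SS} S. Schreieder and A. Soldatenkov, \emph{The Kuga--Satake construction under degeneration}, arXiv:1710.02102.
\bibitem[St]{St} J. Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. 31 (1976).
\bibitem[Ta]{Ta} S. Takayama, \emph{On the invariance and lower semi-continuity of plurigenera of algebraic varieties}, J. Algebraic Geom. 16 (2007).
\bibitem[Ti]{Ti} Z. Tian, \emph{Zero cycles on rationally connected varieties over Laurent fields}, arXiv:2010.04996.
\bibitem[Tu1]{Tu1} S. Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, Compos. Math. 161 (2025).
\bibitem[Tu2]{Tu2} S. Tubach, \emph{Mixed Hodge modules on stacks}, arXiv:2407.02256.
\bibitem[Vi]{Vi} C. Vial, \emph{Algebraic cycles and fibrations}, Doc. Math. 18 (2013).
\bibitem[Voe]{Voe} V. Voevodsky, \emph{Triangulated categories of motives over a field}, Ann. of Math. Stud. 143 (2000).
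\bibitem[Voi]{Voi} C. Voisin, \emph{Footnotes to papers of O'Grady and Markman}, Math. Z. 300 (2022).
\bibitem[Vol]{Vol} V. Vologodsky, \emph{Hodge realizations of 1-motives and the derived Albanese}, J. K-Theory 10 (2012).
\bibitem[Zh]{Zh} Q. Zhang, \emph{Rational connectedness of log $\Q$-Fano varieties}, J. reine angew. Math. 590 (2006).

\end{thebibliography}

\end{document}
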